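# Exactly solvable sound and amplitude modes in a dipolar supersolid ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bogoliubov-de Gennes problem of a ring-shaped dipolar supersolid stabilized by three-body repulsion. For a fixed number of atoms per droplet, the excitation frequencies follow from an explicit $3\times3$ determinant, which is exact for any droplet number, quasimomentum and superfluid fraction. We obtain both speeds of sound in closed form and prove that first and second sound are in-phase and out-of-phase oscillations of crystal and superfluid. We follow the Higgs gap analytically from the phase transition to isolated droplets, where it saturates. Stability and error bounds hold uniformly in the superfluid fraction.

---

The collective modes of an ordered phase reveal which symmetries it breaks. A one-dimensional supersolid breaks phase and translation symmetry, and is expected to carry two sound branches and a gapped Higgs amplitude branch. Dipolar gases realize this phase [1], but harmonic traps mix the three kinds of motion [2]. Hertkorn *et al.* [3] showed that a toroidal trap separates them. In a Bogoliubov-de Gennes (BdG) calculation for seven droplets, they traced the three branches back to superfluid modes, classified them by symmetry, and identified first and second sound as in-phase and out-of-phase oscillations. Corresponding bands were computed for infinite tubes [4,5], and later studies of rings addressed the Higgs mass [6] and rotation [7]. These spectra are all numerical. Hydrodynamic theories give formulas for the sound speeds [8,9], but they need elastic coefficients as input and contain no Higgs branch. Exact spectra are known for two related periodic states, neither of which is a stable supersolid with a Higgs gap. Cnoidal waves are energetically unstable [10]. The static density waves of the Calogero model [11,12] are degenerate with the uniform gas, and their spectrum does not depend on their amplitude [13].

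In this work, we find the complete excitation spectrum of a dipolar supersolid ring analytically. The eigenfunctions of the Calogero waves serve as our basis. We show that the interactions which stabilize the supersolid couple these functions in such a simple way that the BdG equations reduce exactly to three modes. The picture of Ref. [3] thereby becomes a set of formulas, valid for any droplet number and at every density contrast. The price is a simpler interaction model than the three-dimensional extended Gross-Pitaevskii equation (eGPE) used there. All derivations are given in the Supplementary Material.

We use the model of Lu *et al.* [14], a thin layer of dipolar bosons with contact two-body and three-body interactions. We close the layer periodically along $x$, with circumference $\Theta$, and consider states that depend only on $x$. With $n=|\psi|^2$, the energy per unit width is

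$$
E=\int_0^\Theta\! dx\left[\frac{\hbar^2|\psi'|^2}{2M}+\frac g2n^2-\frac\gamma2\,n|D|n+\frac{g_3}6n^3\right].\tag{1}
$$

The operator $|D|$ multiplies a Fourier component by $|k|$. It is the long-wavelength dipolar kernel, which produces the roton. For dipoles tilted by an angle $\vartheta$ from the normal towards the transverse direction, $\gamma=\mu_0\mu_d^2\cos^2\!\vartheta/2$. The three-body term takes over the stabilizing role that quantum fluctuations have in the eGPE.

For $n_d$ droplets we set $K=2\pi n_d/\Theta$ and $E_K=\hbar^2K^2/2M$. With the mean density $\bar n$, we parametrize the system by

$$
\frac{\hbar^2g_3}{M\gamma^2}=\frac{1+4\delta}{(1+\delta)^2},\qquad
\frac{\bar n}{K}=\frac{(1+\delta)\hbar^2}{2M\gamma},\qquad
g\bar n=-\delta\,C\,E_K .\tag{2}
$$

The first relation defines $0<\delta<1/2$ for any $g_3$ between $M\gamma^2/\hbar^2$ and $4M\gamma^2/3\hbar^2$. The second fixes the number of atoms per droplet, and is the only tuning required. The third defines the control parameter $C$, which is scanned through the contact interaction, as $\epsilon_{dd}$ is in Ref. [3]. From here on, lengths are in units of $1/K$, frequencies in units of $E_K/\hbar$, and speeds in units of $c_0=\hbar K/2M$.

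In the superfluid (SF), the mode with circulation number $m$ has $k=m/n_d$ and

$$\omega^2=k^2\left[(|k|-1)(|k|-1-2\delta)+2\delta(1-C)\right].$$

For $\delta<1/2n_d$, the $m=n_d$ roton softens first, at $C=1$. For $C>1$ the supersolid (SS) has the exact density

$$
\frac{n}{\bar n}=P(x)=\frac{1-r^2}{1-2r\cos x+r^2},\qquad r^2=\frac{\sigma}{1+\sigma},\qquad\sigma=\frac{C-1}2 .\tag{3}
$$

This is the profile of the Calogero waves [11], with the amplitude now selected by $C$. The SF fraction is $f_s=1/C$, so the family extends from the transition to isolated droplets. For given $n_d$ and any bounded range of $C$, it is the unique ground state when $\delta$ is small enough.

The excitations carry a quasimomentum $q=m/n_d$ with $0\le q\le1/2$. In the point group $C_{n_d,v}$, $q=0$ corresponds to $A_{1,2}$, $q=1/2$ to $B_{1,2}$, and the remaining values to $E_m$. Our central result is that the BdG frequencies at quasimomentum $q$ solve

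$$
\det\!\left[\operatorname{diag}\!\big(\lambda_q^2-\omega^2,\;Y_{1+q}(\omega),\;Y_{1-q}(\omega)\big)+\delta\,\mathsf W\right]=0,\tag{4}
$$

where $\lambda_\kappa=\kappa(\kappa-1)$. We label the three components $0,+,-$. At the transition they are the SF modes $m$, $m+n_d$ and $m-n_d$. With $\tau=\sigma(1+\sigma)$ and $s_\pm=1+\sigma\pm q$, the symmetric matrix $\mathsf W$ is

$$
\begin{aligned}
\mathsf W_{00}&=q^2(1+C^2-2q), &\mathsf W_{0\pm}&=\pm2\sqrt\sigma\,q\,s_\pm(C\mp q),\\
\mathsf W_{\pm\pm}&=2s_\pm(2\tau\mp q-q^2), &\mathsf W_{+-}&=-4\sigma s_+s_- .
\end{aligned}\tag{5}
$$

All higher modes enter through the continued fraction

$$
\frac1{Y_\kappa}=\frac1{\lambda_\kappa^2-\omega^2}+\frac{\beta_\kappa^2}{Y_{\kappa+1}-\delta v_\kappa},\qquad
\beta_\kappa=r\,\frac{\kappa+1+\sigma}{\kappa+\sigma},\qquad
v_\kappa=\frac{2\kappa^2(\kappa+C)(\kappa+1+\sigma)}{(1+\sigma)(\kappa+\sigma)} .\tag{6}
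$$

No expansion in $\delta$, $q$ or the contrast is involved.

Two simplifications have controlled errors. First, dropping $v_\kappa$ turns the continued fraction into the sum

$$
\frac1{Y^*_\kappa}=\sum_{j\ge0}\frac{r^{2j}\,[1+j/(\kappa+\sigma)]^2}{\lambda_{\kappa+j}^2-\omega^2}.\tag{7}
$$

We denote the resulting frequencies by $\omega_*$. Suppose that either

$$
\delta<\min\Big\{\frac1{16},\frac1{2n_d+2}\Big\}\qquad\text{or}\qquad\delta\le\frac{\min\{1,C-1\}}{100}.\tag{8}
$$

Then the SS is energetically stable, and every level of every band obeys

$$
(1-8\delta)\,\omega_*^2\le\omega^2\le\omega_*^2 .\tag{9}
$$

The first condition holds independently of $f_s$, and the second independently of $n_d$. For many droplets the first is nearly sharp, since the $m=n_d+1$ mode is unstable at $C=1$ once $\delta>1/2n_d$.

Second, at fixed $f_s$ and away from the zone edge, the three lowest $\omega^2$ equal the eigenvalues of $\operatorname{diag}(\lambda_q^2,\lambda_{1+q}^2,\lambda_{1-q}^2)+\delta\mathsf W$ up to $O(\delta^2)$. Second sound, first sound and the Higgs branch are then the three roots of an explicit cubic.

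At long wavelengths, Eq. (4) gives the speeds of first and second sound exactly, for all $0<\delta<1/2$ and $0<f_s<1$:

$$
c_{1,2}^2=1+\delta\,t_{1,2},\qquad t_{1,2}=\frac{-1\pm\sqrt{9-8f_s}}{2(1-f_s)} .\tag{10}
$$

In these modes, the ratio of the SF velocity to the crystal velocity is

$$
\frac{v_{\rm SF}}{v_{\rm cr}}=\frac{2(t_i-1)}{f_s\,t_i^2}.\tag{11}
$$

Since $1<t_1<2$ and $t_2<-2$, first sound is in phase and second sound is out of phase at every SF fraction. This proves, for the present model, the two-fluid picture that Ref. [3] read off from computed mode patterns.

The trends of the two speeds turn out to depend on the model. In Ref. [3], first sound stiffens and second sound softens towards the droplet regime. Here the trends are reversed, and $c_2^2\to1-2\delta$ remains finite as $f_s\to0$. The reason is that the inverse compressibility at fixed droplet number, $(1/2-\delta)/f_s$, grows as fast as $f_s$ falls. Close to the transition, $c_2^2$ is negative for $f_s>(1+\delta)(1-2\delta)$. Very long rings are unstable in this narrow interval, whereas rings that satisfy Eq. (8) are not.

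At $q=0$ the amplitude mode decouples exactly from the two zero modes. Its frequency $\omega_H$ is the lowest root of

$$
Y_1(\omega)=-\Delta^2,\qquad\Delta^2=\delta\,\frac{(1-f_s)(1+f_s)^2}{f_s^3}.\tag{12}
$$

In this sector Eq. (9) holds for all $\delta<1/2$, with $2\delta$ in place of $8\delta$. For small $\delta$ at fixed $f_s$ we find $\omega_H^2=\Delta^2+O(\delta^2)$. For $q$ of order $\sqrt\delta$, the branch disperses as $\omega^2=\Delta^2+q^2$. To leading order, its effective mass is therefore

$$
\frac{M^*}{M}=2(1+f_s)\sqrt{\frac{\delta(1-f_s)}{f_s^3}} .\tag{13}
$$

The mass grows with the contrast, as was found numerically for the eGPE [3,6].

The gap does not follow $\Delta$ indefinitely. Once $\Delta$ is of order one, repulsion from the higher $A_1$ levels limits it. As $f_s\to0$, $\omega_*$ tends to the lowest positive root of

$$
\sum_{j\ge0}\frac1{\omega^2-j^2(j+1)^2}=0,\qquad\omega\simeq1.38 .\tag{14}
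$$

The Higgs gap of nearly isolated droplets thus lies between $\sqrt{1-2\delta}$ and $1$ times $1.38\,E_K$, and is set essentially by the droplet spacing alone.

The solution also attaches strengths to the selection rules of Ref. [3]. A modulation of $g$ couples only to $A_1$. A multipole potential $\propto\cos qx$ couples only to quasimomenta $\pm q$, and there only to component $0$ of Eq. (4). As $q\to0$, sound mode $i$ carries the fraction

$$
Z_i=\frac{t_i+2}{t_i(4-t_i)}\tag{15}
$$

of the $f$-sum rule, independently of $\delta$. First sound always takes at least $(2+\sqrt3)/4\simeq93\%$, which favors a resonant drive for exciting second sound.

In conclusion, we have solved the excitation spectrum of a dipolar supersolid ring from roton softening to isolated droplets. The results are exact within the mean-field model (1) under the tuning (2). They are not quantitative predictions for dysprosium, where quantum fluctuations and the transverse density profile matter. The natural setting is the polar-molecule bilayer proposed in Ref. [14], where $g_3$ of the required size can be reached. Equation (4) also provides a benchmark for BdG solvers and hydrodynamic theories, and its explicit eigenmodes offer a starting point for studying Higgs scattering at strong density modulation.

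## Supplementary Material

### Stationary state and superfluid fraction

We write $\langle\cdot\rangle$ for the average over the ring and normalize $p=|\psi|^2$ to $\langle p\rangle=1$. With Eq. (2), the energy per particle in units of $E_K$ is

$$
e=\Big\langle|\psi'|^2-\frac{1+\delta}2\,p|D|p-\frac{\delta C}2p^2+\frac{1+4\delta}{12}p^3\Big\rangle .\tag{S1}
$$

Let $z=e^{ix}$ and $\chi=rz/(1-rz)$. Then

$$P=1+\chi+\bar\chi,\qquad\chi\bar\chi=\sigma P,\qquad\chi'=i\chi(1+\chi),\qquad P'/P=i(\chi-\bar\chi).$$

These relations give

$$
|D|P=-(P'/P)'=P^2-CP,\qquad(P'/P)^2=-P^2+2CP-1 .\tag{S2}
$$

Averaging, and integrating $P(P'/P)'$ by parts, yields $\langle P^2\rangle=C$ and $\langle P^3\rangle=(3C^2-1)/2=1+6\tau$.

For $\psi=\sqrt P$, Eq. (S2) gives $-\psi''/\psi=\frac34P^2-CP+\frac14$. In the stationary equation

$$
-\psi''/\psi-(1+\delta)|D|P-\delta CP+(\tfrac14+\delta)P^2=\mu,\tag{S3}
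$$

the coefficients of $P^2$ and $P$ then cancel, and $\mu=1/4$. Leggett's formula [15] is exact for a one-dimensional condensate. Since $1/P=C-\sqrt{C^2-1}\cos x$, it gives $f_s=1/\langle1/P\rangle=1/C$.

### BdG equations and the Calogero limit

We set $\psi=\sqrt{P+\eta}\,e^{i\theta-i\mu t}$ and linearize. This gives $\dot\eta=-2(P\theta')'$ and $\dot\theta=-\mathcal H\eta$, where $\mathcal H$ is the second variation of $e$. The kinetic energy contributes $-\frac12\partial P^{-1}\partial+\frac12(C-P)$ by Eq. (S2), so that

$$
\mathcal H=-\tfrac12\partial P^{-1}\partial-(1+\delta)|D|+(\tfrac12-\delta)C+2\delta P .\tag{S4}
$$

We introduce $\zeta$ through $\eta=\zeta'$ and $\dot\zeta=-2P\theta'$. The BdG equations become $\omega^2\zeta/P=-2(\mathcal H\zeta')'$. Hence $\omega^2$ are the eigenvalues of the form

$$
A[\zeta]=2\langle\bar\eta\,\mathcal H\eta\rangle=A_0[\zeta]+\delta W[\zeta],\qquad W[\zeta]=2\langle\bar\eta\,(2P-C-|D|)\,\eta\rangle,\tag{S5}
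$$

with respect to the norm $\langle|\zeta|^2/P\rangle$. The null vector $\zeta=1$ is counted as the phase mode. The form $A_0$ is of fourth order in derivatives and $W$ is of third order. The spectrum is therefore discrete, and truncations in the eigenbasis of $A_0$ converge.

The case $\delta=0$ is known [12,13], and we rederive it in the form we need. Let $\tilde p$ be the Hilbert transform of $p$, so that $F=p+i\tilde p$ contains no negative frequencies and $\tilde p'=|D|p$. From $\langle F^3\rangle=1$ we get $\langle p^3\rangle=1+3\langle p\tilde p^2\rangle$. For $\psi\ge0$ this implies

$$
e\big|_{\delta=0}=\tfrac1{12}+\mathcal B,\qquad\mathcal B=\big\langle(\psi'+\tfrac12\psi\tilde p)^2\big\rangle .\tag{S6}
$$

Since $\tilde P=-P'/P$, the square vanishes at $p=P$. Linearizing it gives $A_0=\langle P|B\zeta|^2\rangle$ with $B=-\partial P^{-1}\partial-|D|$. The BdG operator at $\delta=0$ is thus $(PB)^2$.

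For $\kappa\ge0$ define

$$
\varphi_\kappa=\sqrt{1-r^2}\,\frac{e^{i\kappa x}}{1-rz},\qquad|\varphi_\kappa|^2=P,\qquad\varphi_\kappa'=i(\kappa+\chi)\varphi_\kappa .\tag{S7}
$$

On these functions $|D|=-i\partial$. Therefore

$$
\frac{PB\varphi_\kappa}{\varphi_\kappa}=(\kappa+\chi)^2+\chi(1+\chi)-(\kappa+\chi)(\chi-\bar\chi)-(\kappa+\chi)P=\lambda_\kappa .
$$

At quasimomentum $q$ we use the following functions:

- the single function $e^{iqx}P=\sqrt{1+\sigma}\,\varphi_q+\sqrt\sigma\,\bar\varphi_{1-q}$, with eigenvalue $\lambda_q=\lambda_{1-q}$;
- the "$+$ chain" $\varphi_\kappa$, with $\kappa=1+q,2+q,\dots$;
- the "$-$ chain" $\bar\varphi_\kappa$, with $\kappa=1-q,2-q,\dots$.

They are orthonormal, as follows from $1/P=|1-rz|^2/(1-r^2)$. They are also complete. Because $1-rz$ has no zero for $|z|\le1$, the two chains span all frequencies $\ge q+1$ and $\le q-1$, and $e^{iqx}P$ supplies the frequency $q$.

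### Reduction to three modes

The function $\eta_\kappa=\varphi_\kappa'$ has Fourier coefficients $i\sqrt{1-r^2}\,k\,r^{k-\kappa}$ at $k=\kappa,\kappa+1,\dots$, and $P$ has coefficients $r^{|j|}$. We use $|\kappa+\chi|^2=\lambda_\kappa+(\kappa+\sigma)P$ for the first two averages below, and a geometric sum for the third:

$$
\begin{aligned}
\langle|\eta_\kappa|^2\rangle&=\lambda_\kappa+(\kappa+\sigma)C,\\
\langle P|\eta_\kappa|^2\rangle&=\lambda_\kappa C+(\kappa+\sigma)(1+6\tau),\\
\langle\bar\eta_\kappa|D|\eta_\kappa\rangle&=\lambda_\kappa(\kappa+1+3\sigma)+(\kappa+\sigma)(1+6\tau).
\end{aligned}
$$

The diagonal elements are therefore $W_{\kappa\kappa}=2(\kappa+\sigma)(2\tau-\lambda_\kappa)$.

Now let $\kappa'-\kappa$ be a positive integer. The part of $\eta_\kappa$ with $k\ge\kappa'$ equals $r^{\kappa'-\kappa}\eta_{\kappa'}$. The remaining part couples to $\eta_{\kappa'}$ only through $P$, and contributes

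$$
4r^{\kappa'-\kappa}(\kappa'+\sigma)\sum_{k=\kappa}^{\kappa'-1}k=2r^{\kappa'-\kappa}(\kappa'+\sigma)(\lambda_{\kappa'}-\lambda_\kappa).
$$

Functions with opposite signs of frequency also couple only through $P$. By Poisson's formula, $\langle P\eta_\kappa\eta_{\kappa'}\rangle$ is the value of $\eta_\kappa\eta_{\kappa'}$ at $z=r$. With $b_\kappa=r^\kappa(\kappa+\sigma)$, we obtain

$$
\begin{aligned}
W(\varphi_\kappa,\varphi_{\kappa'})&=2r^{-\kappa}(2\tau-\lambda_\kappa)\,b_{\kappa'}\qquad(\kappa\le\kappa'),\\
W(\bar\varphi_\kappa,\varphi_{\kappa'})&=-4(1+\sigma)\,b_\kappa b_{\kappa'} .
\end{aligned}\tag{S8}
$$

Both expressions factorize, and this makes the problem solvable.

We expand $\zeta$ with coefficient $X_0$ on $e^{iqx}P$ and coefficients $a_\kappa$ on each chain. On each chain we define

$$
X_\kappa=\frac1{b_\kappa}\sum_{\kappa'\ge\kappa}b_{\kappa'}a_{\kappa'}=a_\kappa+\beta_\kappa X_{\kappa+1},
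$$

and we write $X_\pm=X_{1\pm q}$. By Eq. (S8), a chain couples to the other chain and to $X_0$ only through $X_\pm$.

Within a chain, the kernel has the form $h_{\min(\kappa,\kappa')}b_\kappa b_{\kappa'}$ with $h_\kappa=W_{\kappa\kappa}/b_\kappa^2$. Summation by parts turns it into

$$W_{\kappa_0\kappa_0}|X_{\kappa_0}|^2-\sum_{\kappa\ge\kappa_0}v_\kappa|X_{\kappa+1}|^2,\qquad v_\kappa=\beta_\kappa^2W_{\kappa\kappa}-W_{\kappa+1,\kappa+1},$$

where $\kappa_0=1\pm q$. The identity

$$
\sigma(\kappa+1+\sigma)(2\tau-\lambda_\kappa)-(1+\sigma)(\kappa+\sigma)(2\tau-\lambda_{\kappa+1})=\kappa^2(\kappa+C)
$$

gives the value of $v_\kappa$ in Eq. (6). Altogether,

$$
A=\lambda_q^2|X_0|^2+\delta X^\dagger\mathsf WX+\sum_\pm\sum_\kappa\left(\lambda_\kappa^2|a_\kappa|^2-\delta v_\kappa|X_{\kappa+1}|^2\right),\tag{S9}
$$

with $X=(X_0,X_+,X_-)$. Here $\mathsf W$ is the matrix of $W$ on $e^{iqx}P$, $\varphi_{1+q}$ and $\bar\varphi_{1-q}$. Inserting Eq. (S8) gives Eq. (5).

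Let $T_\kappa$ be the operator defined by the chain sum in Eq. (S9), started at $\kappa$. Let $\ell_\kappa=(1,\beta_\kappa,\beta_\kappa\beta_{\kappa+1},\dots)$ be the square-summable vector that represents $X_\kappa$. We define the meromorphic function

$$1/Y_\kappa=\ell_\kappa^\dagger(T_\kappa-\omega^2)^{-1}\ell_\kappa .$$

We have $T_\kappa=\lambda_\kappa^2\oplus(T_{\kappa+1}-\delta v_\kappa\ell_{\kappa+1}\ell_{\kappa+1}^\dagger)$. The rank-one inversion formula then gives Eq. (6), and truncating the chain gives the convergents of this continued fraction.

On the two chains, the eigenvalue equation reads

$$(T_{1\pm q}-\omega^2)\,a=-\delta(\mathsf WX)_\pm\,\ell_{1\pm q}.$$

It implies $Y_{1\pm q}X_\pm+\delta(\mathsf WX)_\pm=0$. Together with the equation for $X_0$, this is Eq. (4). Conversely, each null vector of the matrix in Eq. (4) gives an eigenmode through $a=X_\pm Y_{1\pm q}(T_{1\pm q}-\omega^2)^{-1}\ell_{1\pm q}$.

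As usual for such determinants, a level can be missed only through an accidental coincidence. It must either lie on a pole of $Y_{1\pm q}$ or have $X=0$. The latter forces $\omega=|\lambda_\kappa|$ at the first nonzero coefficient $a_\kappa$. The bounds below are derived from Eq. (S9) and include such levels.

Finally, for $q\le q_0<1/2$, the three functions spanning $\mathsf W$ are separated by a gap from the rest of the spectrum of $A_0$. For bounded $C$, the form $W$ is bounded relative to $A_0+1$, uniformly in $q$. The remaining functions therefore shift the three lowest $\omega^2$ only by $O(\delta^2)$, which gives the cubic of the main text.

### Stability and error bounds

Let $R=\sum_\pm\sum_\kappa v_\kappa|X_{\kappa+1}|^2\ge0$. The form $A_*=A+\delta R$ has the frequencies $\omega_*$, and

$$
A=(1-8\delta)A_*+8\delta\,(A_*-R/8).
$$

If $A_*-R/8\ge0$, then $(1-8\delta)A_*\le A\le A_*$, and Eq. (9) follows from the min-max principle. We prove this positivity by bounding first the chains and then $\mathsf W$.

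For the chains, define $u_\kappa=\kappa(\kappa-1)^2(\kappa+\sigma)/(1+\sigma)$. Direct substitution gives

$$
u_{\kappa+1}-\frac{v_\kappa}2=\frac{\kappa^2(\kappa-1)(\kappa+1+\sigma)^2}{(1+\sigma)(\kappa+\sigma)},\qquad
\frac1{u_\kappa}=\frac1{\lambda_\kappa^2}+\frac{\beta_\kappa^2}{u_{\kappa+1}-v_\kappa/2}.
$$

For $\kappa>1$, the Cauchy-Schwarz inequality applied to $X_\kappa=a_\kappa+\beta_\kappa X_{\kappa+1}$ yields

$$\lambda_\kappa^2|a_\kappa|^2+(u_{\kappa+1}-v_\kappa/2)|X_{\kappa+1}|^2\ge u_\kappa|X_\kappa|^2 .$$

Summing from any $\kappa_1>1$, we obtain a discrete Hardy inequality,

$$
\sum_{\kappa\ge\kappa_1}\left(\lambda_\kappa^2|a_\kappa|^2-\tfrac12v_\kappa|X_{\kappa+1}|^2\right)\ge u_{\kappa_1}|X_{\kappa_1}|^2 .\tag{S10}
$$

Let $0<q\le1/2$. By Eq. (S10), the $+$ chain contributes at least $q^2(1+q)|X_+|^2$ to $A_*-R/8$. For the $-$ chain we put $\kappa=1-q$ and apply Eq. (S10) at $\kappa_1=\kappa+1$. We have $u_{\kappa+1}\ge\kappa v_\kappa/2\ge v_\kappa/4$ and $\beta_\kappa^2/v_\kappa\le1/2\kappa^2$. This chain therefore contributes at least

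$$
\lambda_\kappa^2|a_\kappa|^2+\frac{v_\kappa}8|X_{\kappa+1}|^2\ge\frac{q^2(1-q)^2}{1+4q^2}\,|X_-|^2 .\tag{S11}
$$

To bound $\mathsf W$, we pass to $X_{s,a}=(X_+\pm X_-)/\sqrt2$ and set $y=C-1$. In the order $(0,s,a)$,

$$
\mathsf W=\begin{pmatrix}
q^2(1+C^2-2q)&q^2y^{3/2}&q\sqrt y\,(C^2+C-2q^2)\\
\cdot&q^2(C-5)&q(C+1)(C-2)-2q^3\\
\cdot&\cdot&y(C+1)^2-q^2(3C+1)
\end{pmatrix}.\tag{S12}
$$

We subtract $ww^T$, where $w=\big(qC,\;qy^{3/2}/C,\;\sqrt y\,(C+1-2q^2/C)\big)$. The $0s$ and $0a$ entries of the remainder vanish. Its other entries are

$$
\begin{aligned}
00:&\quad q^2(1-2q)\ge0,\\
ss:&\quad q^2(y-4-y^3/C^2)\ge-4q^2,\\
aa:&\quad q^2(y-4/C-4q^2y/C^2)\ge-4q^2,\\
sa:&\quad-\rho,\qquad\rho=q(1+1/C)+2q^3(1-y^2/C^2).
\end{aligned}
$$

Here $q\le\rho\le2q(1+q^2)$. It follows that

$$
X^\dagger\mathsf WX\ge|w\cdot X|^2-4q^2\big(|X_+|^2+|X_-|^2\big)-\rho\big(|X_+|^2-|X_-|^2\big).\tag{S13}
$$

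Under the first condition in Eq. (8), we drop $|w\cdot X|^2$. The coefficient of $|X_+|^2$ in $A_*-R/8$ is then at least $q^2(1+q)-2\delta q(1+q)^2$. This is positive because $q\ge1/n_d$. The coefficient of $|X_-|^2$ is at least

$$q\left[\frac{q(1-q)^2}{1+4q^2}-\delta(4q-1)\right].$$

It is clearly positive for $q\le1/4$. For $1/4\le q\le1/2$, the first term in the bracket is at least $1/16$, while $\delta(4q-1)<1/16$.

Under the second condition, we use that each chain contributes at least $q^2|X_\pm|^2/8$, that $\lambda_q^2\ge q^2/4$, and that $\rho\le5q/2$. From $w_a\ge C\sqrt y$ and $y/C^2\le1/4$ we get

$$|X_a|\le\frac{|w\cdot X|+q|X_0|}{\sqrt y}+\frac q4|X_s| .$$

The last term of Eq. (S13) is at most $5q|X_s||X_a|$ in modulus. Inserting the bound on $|X_a|$ and completing two squares gives

$$
\frac{A_*-R/8}{q^2}\ge\frac{|X_0|^2}8+\Big(\frac18-4\delta\Big)|X_a|^2+\Big[\frac18-\frac{21\delta}4-\Big(\frac{25}4+50\delta\Big)\frac\delta y\Big]|X_s|^2 .
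$$

All three coefficients are positive when $\delta\le1/100$ and $\delta/y\le1/100$. Under either condition, $A_*[\zeta]=0$ forces $X=0$ and $R=0$, and hence $\zeta=0$. Thus $A$ is strictly positive for $q\ne0$.

At $q=0$, we have $X^\dagger\mathsf WX=y(C+1)^2|X_a|^2\ge0$ and $u_2=v_1/2$. Equation (S10) with $\kappa_1=2$ gives $A_*-R/2\ge0$. Therefore $(1-2\delta)A_*\le A\le A_*$ for all $\delta<1/2$. For $C>1$, the only null vectors are $\zeta=1$ and $\zeta=P$, the phase and rotation modes. This completes the proof of stability and of Eq. (9).

### Speeds of sound and multipole spectroscopy

Let $C>1$ and $\delta<1/2$. Since the kernel at $q=0$ is two-dimensional, exactly two frequencies vanish as $q\to0$. We look for them in the form $\omega=cq$.

By Eq. (S10), $Y_2(0)-\delta v_1\ge(\frac12-\delta)v_1>0$. The second term of Eq. (6) thus stays bounded, and $Y_{1\pm q}=q^2(1-c^2)+O(q^3)$.

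We set $c^2=1+\delta t$ and eliminate $X_a=O(q)$ using Eq. (S12). Dividing by $\delta q^2$ and letting $q\to0$ leaves

$$
\begin{pmatrix}1-t&y^{-1/2}\\y^{-1/2}&-2-y^{-1}-t\end{pmatrix}\begin{pmatrix}X_0\\X_s\end{pmatrix}=0 .\tag{S14}
$$

With $y=1/f_s-1$, the determinant vanishes when

$$(1-f_s)t^2+t-2=0 .$$

Its two simple roots give Eq. (10). The polynomial equals $-4f_s$, $-f_s$ and $4(1-f_s)$ at $t=-2$, $1$ and $2$. Hence $t_2<-2$ and $1<t_1<2$. Setting $t=-1/\delta$ gives the threshold $f_s=(1+\delta)(1-2\delta)$ at which $c_2$ vanishes.

The eigenvector has $X_s=\sqrt y\,(t-1)X_0$. The basis function belonging to $X_s$ is $e^{iqx}(P-1)/\sqrt y$, so that

$$\zeta\simeq X_0\,e^{iqx}\,[\,tP-(t-1)\,].$$

The term $tP$ translates the crystal. The local flow velocity is $-\dot\zeta/P$, and its average over one cell is the SF velocity. The ratio of the two velocities is $[t-(t-1)C]/t$, which the quadratic equation turns into Eq. (11).

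A potential $\propto e^{iqx}$ couples to $\langle e^{-iqx}\eta\rangle=iqX_0$. A normalized mode therefore carries the fraction $|X_0|^2$ of the $f$-sum rule. For the sound modes this is $1/[1+y(t-1)^2]$. Inserting $y=(2-t)/[(t+2)(t-1)]$ gives Eq. (15). On $1<t<2$, its minimum is $(2+\sqrt3)/4$, attained at $t=2\sqrt3-2$.

### Higgs gap and effective mass

At $q=0$, Eq. (4) factorizes into

$$\omega^2\,Y_1\,(Y_1+\Delta^2)=0,\qquad\Delta^2=\delta(C-1)(C+1)^2 .$$

The last factor belongs to $X_a$, whose density pattern is even and has symmetry $A_1$. This is Eq. (12). A modulation of $g$ couples to $\langle P\eta\rangle\propto X_a$, and hence only to this sector.

At fixed $C$, Eq. (6) gives $Y_1=-\omega^2+O(\omega^4)$. It follows that $\omega_H^2=\Delta^2+O(\delta^2)$.

For $q=O(\sqrt\delta)$, the $3\times3$ matrix of the main text equals $q^2\mathbb 1+\operatorname{diag}(0,0,\Delta^2)+O(\delta^{3/2})$ in the basis $(0,s,a)$. The Higgs branch is then $\omega^2=\Delta^2+q^2+O(\delta^{3/2})$. The curvature of this dispersion at $q=0$ corresponds to $M^*=\Delta E_K/c_0^2=2\Delta M$, which is Eq. (13).

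As $f_s\to0$ at fixed $\delta$, we have $\Delta\to\infty$. The weights $r^{2j}[1+j/(1+\sigma)]^2$ in $1/Y_1^*$ tend to one and are bounded by $4/e$. By dominated convergence, $1/Y_1^*=-1/\Delta^2$ becomes Eq. (14). Its lowest root solves

$$\frac1{\omega^2}=\frac1{4-\omega^2}+\frac1{36-\omega^2}+\frac1{144-\omega^2}+\dots,$$

which gives $\omega^2\simeq1.917$. The bound $(1-2\delta)\omega_*^2\le\omega_H^2\le\omega_*^2$ is uniform in $f_s$ and survives the limit.

### Ground state and transverse modes

The spectral results need only the stationary state and its stability. For completeness, we show that it is also the global minimum for $1\le C\le C_{\max}$ and $\delta<\delta_0(n_d,C_{\max})$. We do not estimate $\delta_0$.

It suffices to take $\psi\ge0$. Then

$$e=\tfrac1{12}+\mathcal B+\delta V,\qquad V=\Big\langle\tfrac13p^3-\tfrac12p|D|p-\tfrac C2p^2\Big\rangle .$$

Put $J=\langle p\tilde p^2\rangle$. The Cauchy-Schwarz inequality gives $\langle p|D|p\rangle\le J+2\sqrt{J\mathcal B}$ and $\langle p^2\rangle^2\le\langle p^3\rangle=1+3J$. Hence

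$$V\ge\tfrac13+\tfrac14J-\mathcal B-\tfrac C2\sqrt{1+3J}.$$

Any state whose energy does not exceed that of the uniform state thus has bounded $J$ and $\mathcal B=O(\delta)$. Such states are bounded in the Sobolev space $H^1$. Minimizers therefore exist, and they approach the zeros of $\mathcal B$ in $H^1$ as $\delta\to0$.

At a zero of $\mathcal B$, we have $p'=-p\tilde p$, which is the real part of $F'=\frac i2(F^2-1)$. The solutions are $F=(1+\alpha z)/(1-\alpha z)$ with $|\alpha|<1$ [12]. These are rotated profiles $P_\alpha$ with $r=|\alpha|$, whose parameter we denote by $C_\alpha$. The bound on $J$ keeps $|\alpha|$ away from one.

By the spectrum at $\delta=0$, the Hessian of $\mathcal B$ vanishes only along this family. We write $p=P_\alpha+\eta$ with $\eta$ normal to the family. Equation (S2) gives $V[P_\alpha]=\frac14(C_\alpha-C)^2+\text{const}$, and the gradient of $V$ at $P_\alpha$ is $(C_\alpha-C)P_\alpha$. With constants $k_1,k_2>0$ independent of $\delta$, we obtain

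$$
e[p]-e[P]\ge k_1\|\eta\|_{H^1}^2+\delta\Big[\tfrac14(C_\alpha-C)^2-k_2|C_\alpha-C|\,\|\eta\|_{H^1}-k_2\|\eta\|_{H^1}^2\Big].
$$

For small $\delta$, this is positive unless $\eta=0$ and $C_\alpha=C$. Lowering $C$ below one adds $\frac\delta2(1-C)\langle p^2\rangle$ to the energy at $C=1$. This term is also minimized by the uniform state, which is therefore the ground state for $C\le1$.

For perpendicular dipoles, an extended layer can prefer a triangular pattern [14]. A tilt protects the states considered here against transverse perturbations. The two-dimensional dipolar kernel is

$$-\tfrac12\mu_0\mu_d^2\left(|\mathbf k|\cos^2\!\vartheta-\frac{k_y^2}{|\mathbf k|}\sin^2\!\vartheta\right).$$

For $\vartheta\ge45^\circ$ and any $k_x$, it is smallest at $k_y=0$. The second variation at $k_y\ne0$ is then bounded below by $\mathcal H$.

It remains to check $\mathcal H\ge0$ on functions with nonzero mean. Differentiating Eq. (S3) with respect to $C$ gives $\mathcal H\,\partial_CP=\delta P$. With Eq. (S4) it follows that

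$$\mathcal H\,(1-2\,\partial_CP)=(\tfrac12-\delta)\,C .$$

The function $1-2\,\partial_CP$ has unit mean and positive energy, and it is $\mathcal H$-orthogonal to all functions of zero mean. Under Eq. (8), the SS is therefore also stable against transverse modes. The constant $(\frac12-\delta)C$ is the inverse compressibility quoted in the main text.
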